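\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\rk}{rk}
\newcommand{\expsi}{\mathrm{ex}\Psi}
\newcommand{\expsitilde}{\mathrm{ex}\widetilde{\Psi}}
\newcommand{\zero}{\widehat{0}}
\newcommand{\one}{\widehat{1}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Poin}{\mathsf{Poin}}

\title{Deleting a letter from the extended $\aaa\bbb$-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

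\begin{document}

\begin{abstract}
  Hoster, Stump, and Vecchi showed that the $\omega$-transformation sends the $\aaa\bbb$-index of any finite, graded, bounded poset to its Poincaré-extended $\aaa\bbb$-index.
  We give a short, self-contained proof.
  Deleting a letter splits both polynomials in the same way, so that by induction only the coefficients of $\aaa^n$ and $\bbb^n$ have to be compared.
\end{abstract}

\maketitle

\section{Introduction}

Dorpalen-Barry, Maglione, and Stump defined the Poincaré-extended $\aaa\bbb$-index in~\cite{DMS}.
For $R$-labeled posets, they showed that it is the image of the $\aaa\bbb$-index under a substitution~$\omega$, and they conjectured that no labeling is needed.
Special cases go back to Billera, Ehrenborg, and Readdy for oriented matroids~\cite{BER} and to Ehrenborg for distributive lattices~\cite{Ehr}.
Hoster, Stump, and Vecchi proved the conjecture in~\cite{HSV}, and their theorem has since been used in the study of dual Chow polynomials~\cite{CFH}.
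Their proof first establishes four closed formulas for~$\omega$ on products involving powers of $\aaa-\bbb$.
It then derives a recursion for each side, and transforms one recursion into the other by expanding and cancelling sums over elements and pairs of elements of the poset.

\medskip

This note gives a proof that needs neither the closed formulas nor the comparison of recursions.
A homogeneous $\aaa\bbb$-polynomial of degree~$n$ is determined by its coefficients of $\aaa^n$ and~$\bbb^n$ together with the $n-1$ polynomials obtained by deleting a letter other than the first.
For the two sides of the theorem, the deletions agree by induction, and the two coefficients are~$1$ and~$y^n$.
The Möbius function enters only through the coefficient of~$\bbb^n$.

\medskip

The tools have the following origins.
Deletions of letters are the graded components of the coproduct of Ehrenborg and Readdy~\cite{ER}, and Proposition~\ref{prop:cut} adapts their observation that the $\aaa\bbb$-index is a coalgebra map.
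Verifying an identity through this coproduct and a specialization is a known device, see for example~\cite{EHR}.
The coproduct also underlies the proof in~\cite[Section~5]{BER}, where $y=1$.
That proof expresses the number of regions through the $\aaa\bbb$-index, assembles an operator from iterated coproducts, and identifies it with~$\omega$; these steps are not needed here.
Lemma~\ref{lem:delete} says that $(1+y)\cdot\omega$ is a coalgebra map, which in the language of quasisymmetric functions is due to Ehrenborg~\cite{Ehr}, see also~\cite{HH}.
Finally, the standard identity~\eqref{eq:moebius} is also used in~\cite[Lemma~3.6]{HSV}.
Everything we need from these sources is proved below.

\section{Definitions and main results}

We use the notation of~\cite{HSV}.
Throughout, $P$ denotes a finite graded poset with minimum~$\zero$, maximum~$\one$, and rank $n=\rk(\one)$.
Each interval $[u,w]$ is again such a poset, with rank function $v\mapsto\rk(v)-\rk(u)$.
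The \Dfn{Möbius function}~$\mu$ is the two-sided inverse of the zeta function in the incidence algebra, so $\mu(v,v)=1$, and $\sum_{u\leq v}\mu(u,v)=0$ for every $v>\zero$.
The \Dfn{Poincaré polynomial} of an interval is
\[
  \Poin_{[u,w]}(y)=\sum_{u\leq v\leq w}\mu(u,v)\cdot(-y)^{\rk(v)-\rk(u)}\,.
\]
By a \Dfn{chain} in~$P$ we always mean a chain $\cC=\{\cC_1<\dots<\cC_{k+1}=\one\}$ with $k\geq0$ that contains the maximum, and likewise for intervals.
We put
\[
  \Poin_{\cC}(y)=\Poin_{[\cC_1,\cC_2]}(y)\cdots\Poin_{[\cC_k,\cC_{k+1}]}(y)\,.
\]

\medskip

We work in the free algebra $\ZZ[y]\langle\aaa,\bbb\rangle$, graded by word length, and we number the positions in a word starting from~$0$.
For $S\subseteq\{0,\dots,n-1\}$, let $\wt_S$ be the product of~$n$ factors having~$\bbb$ at the positions in~$S$ and $\aaa-\bbb$ elsewhere.
As $\bbb$ and $\aaa-\bbb$ form a $\ZZ[y]$-basis in degree~$1$, the $\wt_S$ form a $\ZZ[y]$-basis in degree~$n$.
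The weight $\wt_\cC$ of a chain is $\wt_S$ for $S=\{\rk(\cC_1),\dots,\rk(\cC_k)\}$.
The \Dfn{extended $\aaa\bbb$-index} and the \Dfn{$\aaa\bbb$-index} are the sums
\[
  \expsi_P=\sum_{\cC}\Poin_\cC(y)\cdot\wt_\cC\,,\qquad
  \Psi_P=\expsi_P\big|_{y=0}=\sum_\cC\wt_\cC
\]
over all chains in~$P$.

On homogeneous polynomials of degree greater than~$i$, let~$\iota_i$ be the $\ZZ[y]$-linear map that \Dfn{deletes the letter at position~$i$} from each monomial.
For homogeneous $f,g$ with $\deg f=i$, we thus have
\begin{equation}
\label{eq:iota}
  \iota_i(f\,\bbb\,g)=fg\,,\qquad \iota_i\big(f\,(\aaa-\bbb)\,g\big)=0\,.
\end{equation}
The map $\iota_0$ is called~$\iota$ in~\cite{HSV}.
For $n\geq1$, put $\expsitilde_P=\iota_0(\expsi_P)$ and $\widetilde\Psi_P=\iota_0(\Psi_P)$.

Every monomial is cut uniquely into \Dfn{blocks}, namely its occurrences of $\aaa\bbb$ and its remaining single letters.
The \Dfn{$\omega$-transformation} is the $\ZZ[y]$-linear map that acts on a monomial block by block via
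\[
  \omega(\aaa)=\aaa+y\bbb\,,\qquad
  \omega(\bbb)=\bbb+y\aaa\,,\qquad
  \omega(\aaa\bbb)=(1+y)(\aaa\bbb+y\bbb\aaa)\,.
\]
In rank~$0$, we have $\expsi_P=1=\omega(\Psi_P)$ and there is no letter to delete.
We therefore assume $n\geq1$ from now on.

\begin{theorem}[{\cite[Theorem~2.1]{HSV}}]
\label{thm:main}
  Every finite, graded, bounded poset~$P$ of rank $n\geq 1$ satisfies
  \[
    \expsi_P=\omega(\Psi_P)\qquad\text{and}\qquad
    \expsitilde_P=(1+y)\cdot\omega(\widetilde\Psi_P)\,.
  \]
\end{theorem}

The method of proof is already visible in rank~$2$.

\begin{example}
  Let~$P$ have rank~$2$ and~$m$ atoms.
  Then $\Psi_P=\aaa\aaa+(m-1)\aaa\bbb$, and
  \[
    \expsi_P=\aaa\aaa+(m-1+my)\,\aaa\bbb+\big(my+(m-1)y^2\big)\,\bbb\aaa+y^2\,\bbb\bbb=\omega(\Psi_P)\,.
  \]
  Applying~$\iota_1$ gives $m\cdot(\aaa+y\bbb)\cdot(1+y)$, which is the sum of $\expsi_{[\zero,w]}\cdot\expsitilde_{[w,\one]}$ over the atoms~$w$.
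  This deletion records the sum of the coefficients of $\aaa\aaa$ and~$\aaa\bbb$, and the sum of those of $\bbb\aaa$ and~$\bbb\bbb$.
  Together with the coefficients~$1$ of~$\aaa\aaa$ and~$y^2$ of~$\bbb\bbb$, it determines the polynomial.
\end{example}

\section{Proofs}

We first cut the chains of~$P$ at a given rank.

\begin{proposition}
\label{prop:cut}
  For $0<i<n$, we have
  \[
    \expsi_P\equiv\sum_{\rk(w)=i}\expsi_{[\zero,w]}\cdot\bbb\cdot\expsitilde_{[w,\one]}\,,\qquad
    \Psi_P\equiv\sum_{\rk(w)=i}\Psi_{[\zero,w]}\cdot\bbb\cdot\widetilde\Psi_{[w,\one]}
  \]
  modulo the $\ZZ[y]$-span of the $\wt_S$ with $i\notin S$.
\end{proposition}

\begin{proof}
  Chains avoiding rank~$i$ have their weight in this span.
  A chain through an element~$w$ of rank~$i$ consists of an arbitrary chain in $[\zero,w]$ and a chain in $[w,\one]$ starting at~$w$, and both $\wt_\cC$ and $\Poin_\cC(y)$ factor accordingly.
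  By~\eqref{eq:iota} at position~$0$, the chains in $[w,\one]$ starting at~$w$ contribute $\bbb\cdot\expsitilde_{[w,\one]}$ in total.
  This is the first congruence, and $y=0$ gives the second.
\end{proof}

Next, we delete a letter after applying~$\omega$.

\begin{lemma}
\label{lem:delete}
  Let $f,g$ be homogeneous with $\deg f=i$, and let $x\in\{\aaa,\bbb\}$.
  Then
  \[
    \iota_i\big(\omega(f\,x\,g)\big)=(1+y)\cdot\omega(f)\,\omega(g)\,.
  \]
  In particular, $\iota_i\big(\omega(\wt_S)\big)=0$ if $i\notin S$.
\end{lemma}

\begin{proof}
  We may take~$f$ and~$g$ to be monomials.
  Their blocks are those of $fxg$, except that the block containing the displayed letter~$x$ loses this letter.
  It therefore suffices to treat this one block, where we read off
  \[
    \iota_0\,\omega(\aaa)=\iota_0\,\omega(\bbb)=1+y\,,\quad
    \iota_0\,\omega(\aaa\bbb)=(1+y)\,\omega(\bbb)\,,\quad
    \iota_1\,\omega(\aaa\bbb)=(1+y)\,\omega(\aaa)\,.
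  \]
  The last claim follows by subtracting the case $x=\bbb$ from the case $x=\aaa$.
\end{proof}

Only two coefficients have to be computed.

\begin{lemma}
\label{lem:coeff}
  In both $\expsi_P$ and $\omega(\Psi_P)$, the coefficient of~$\aaa^n$ is~$1$ and that of~$\bbb^n$ is~$y^n$.
\end{lemma}

\begin{proof}
  Only the chain $\{\one\}$ has~$\aaa^n$ in its weight, so~$\aaa^n$ has coefficient~$1$ in $\expsi_P$ and in~$\Psi_P$.
  Pairing each chain $\cC\not\ni\zero$ with $\cC\cup\{\zero\}$ shows that all monomials of~$\Psi_P$ begin with~$\aaa$.
  Those other than~$\aaa^n$ thus contain a block~$\aaa\bbb$, and their images under~$\omega$ involve neither~$\aaa^n$ nor~$\bbb^n$.
  Since $\omega(\aaa^n)=(\aaa+y\bbb)^n$, the claim for $\omega(\Psi_P)$ follows.

  The coefficient of~$\bbb^n$ in $\expsi_P$ is $(-1)^n c(\one)$, where $c(w)$ is the sum of $(-1)^k\,\Poin_\cC(y)$ over all chains $\cC=\{\cC_1<\dots<\cC_{k+1}=w\}$ in $[\zero,w]$.
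  Sorting the chains with $k\geq1$ by $u=\cC_k$ gives
  \[
    c(w)=1-\sum_{u<w}c(u)\cdot\Poin_{[u,w]}(y)\,.
  \]
  This determines~$c$, and the solution is $c(w)=(-y)^{\rk(w)}$ because
  \begin{equation}
  \label{eq:moebius}
    \sum_{u\leq w}(-y)^{\rk(u)}\,\Poin_{[u,w]}(y)=\sum_{v\leq w}(-y)^{\rk(v)}\sum_{u\leq v}\mu(u,v)=1\,.
  \end{equation}
  Hence $(-1)^nc(\one)=y^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:delete} with $f=1$ says that $\iota_0\circ\omega=(1+y)\cdot\omega\circ\iota_0$ in positive degree, so the first identity for a poset implies the second.
  We may thus assume by induction that both hold in ranks $1,\dots,n-1$, which is vacuous for $n=1$, and we have to show that
  \[
    D=\expsi_P-\omega(\Psi_P)=\sum_{S\subseteq\{0,\dots,n-1\}}d_S\cdot\wt_S\,,\qquad d_S\in\ZZ[y]\,,
  \]
  is zero.
  For $0<i<n$, apply~$\iota_i$ to the first congruence of Proposition~\ref{prop:cut} and $\iota_i\circ\omega$ to the second.
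  By~\eqref{eq:iota}, Lemma~\ref{lem:delete}, and the induction hypothesis,
  \[
    \iota_i(D)=\sum_{\rk(w)=i}\Big(\expsi_{[\zero,w]}\cdot\expsitilde_{[w,\one]}
      -\omega\big(\Psi_{[\zero,w]}\big)\cdot(1+y)\,\omega\big(\widetilde\Psi_{[w,\one]}\big)\Big)=0\,.
  \]
  The map~$\iota_i$ annihilates the $\wt_S$ with $i\notin S$ and sends those with $i\in S$ to distinct basis elements of degree $n-1$.
  So $d_S=0$ whenever~$S$ contains some $i>0$, which leaves
  \[
    D=d_\emptyset\cdot(\aaa-\bbb)^n+d_{\{0\}}\cdot\bbb\,(\aaa-\bbb)^{n-1}\,.
  \]
  By Lemma~\ref{lem:coeff}, neither~$\aaa^n$ nor~$\bbb^n$ occurs in~$D$.
  The former gives $d_\emptyset=0$, and the latter then gives $d_{\{0\}}=0$.
\end{proof}

\end{document}
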